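\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{pro}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newtheorem{lma}[defn]{Lemma}
\newtheorem{exa}[defn]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uh}{\underline{h}}
\newcommand{\uc}{\underline{c}}
\newcommand{\uk}{\underline{k}}

\begin{document}
\title{\textbf{Generic non-existence for nonlinear BSDEs driven by Gaussian processes}}
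\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study backward stochastic differential equations with Lipschitz generators driven by a centered Gaussian process. If the process is not a martingale and its past and future increments span spaces with trivial intersection, we show that, for every generator, a generic bounded terminal condition admits no solution bounded in $L^1$. Without the intersection condition, well-posedness is still equivalent to the martingale property. For fractional Brownian motion with $H\neq\frac12$ we give an explicit terminal condition which is unsolvable for all generators at once, and we show that the integrability required of the solution is sharp.
\end{abstract}

\section{Introduction}

This paper is concerned with the solvability of backward stochastic differential equations (BSDEs) of the form
\begin{equation}\label{intro}
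\ud Y_t=f(t,Y_t,Z_t)\,\ud\gamma(t)+Z\,\ud\uc(t)+Z\,\ud^\diamond X_t,\quad 0\le t\le T,\qquad Y_T=\xi .
\end{equation}
Here $X$ is a centered Gaussian process, $\gamma$ is continuous and of bounded variation, $\uc$ is a Cameron-Martin function, and the last integral is of Skorokhod type. Bender and Viitasaari \cite[Theorem 3.4]{BV} considered linear generators $f=a(t)y+G_t$. They proved that some $\xi\in L^2$ admits no solution, provided that $X$ is not a martingale and has an indefinite Wiener integral. We remove the linearity, and we determine what happens when the second hypothesis on $X$ is dropped. Our results are as follows.
\begin{itemize}
\item For \emph{every Lipschitz generator}, the terminal conditions with a solution bounded in $L^1$ form a meagre set. This holds in $L^2$, in $L^\infty$, and among bounded continuous functionals of the path. Of the non-martingale $X$ we require that the spans of its past and future increments intersect trivially (Theorem \ref{thm:main}).
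\item With no condition on the dependence structure of $X$, a Lipschitz BSDE is well-posed if and only if $X$ is a martingale (Theorem \ref{thm:wellposed}). For linear equations and arbitrary $X$ we find the exact condition under which all terminal values have a weak solution (Theorem \ref{thm:linear}).
\item For fractional Brownian motion with $H\neq\frac12$, one explicit bounded terminal condition has no solution for any generator, as long as the resulting drift is adapted and $p$-integrable in time for some $p>1$ (Theorem \ref{thm:fbm}). This is false for $p=1$. Indeed, under the integrability conditions of \cite{BV}, there is a Lipschitz generator for which \emph{every} $\xi\in L^2$ has infinitely many solutions (Theorem \ref{thm:wild}).
\end{itemize}

For Brownian motion, \eqref{intro} is well-posed by the theorem of Pardoux and Peng \cite{PP}. Linear fractional BSDEs go back to \cite{BHOS} and \cite{B05}, and nonlinear ones to Hu and Peng \cite{HP}. The existence results of \cite{HP}, and later ones such as \cite{MN,B14,KD,FW}, concern terminal conditions which are functions of the final value of a Gaussian process. On the negative side, Bender and Elliott \cite{BE} discovered that truncation in time can increase the norm of a fractional Wiener integral, so that quasi-conditional expectation is not defined on all of $L^2$. The proof in \cite{BV} develops this observation and relies on a solution formula for linear equations. We are not aware of an earlier non-existence theorem for nonlinear generators.

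We use no solution formula. Instead we test the equation against $e^{i\lambda k}$, where $k$ is a Gaussian variable which is independent of the future increments of $X$, but is not determined by the past. The stochastic integral drops out, and adaptedness forces decay in $\lambda$. Several ingredients have classical models. The vanishing of a Skorokhod integral under conditioning is known for Brownian motion from \cite{NP}, and writing a BSDE through conditional expectations follows \cite{DE}. Our unstable solutions combine the norm increase of \cite{BE,BV} with Hadamard's high-frequency examples. The successive corrections near $T$ in Theorem \ref{thm:wild} are in the spirit of the representation theorems in \cite{Du,MSV}.

Section 2 recalls the integrals of \cite{BV} and introduces local spaces of integrands. Section 3 defines solutions, states the main results, and discusses their hypotheses. The results for general $X$ are proved in Section 4, and those for fractional Brownian motion in Section 5. One counterexample is deferred to the appendix.

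\section{Local $\cH$-Skorokhod integration}

Let $X=(X_t)_{t\in[0,T]}$ be a measurable centered Gaussian process with $X_0=0$ on a complete probability space $(\Omega,\cF,P)$, and let $(\cF_t)$ be its completed natural filtration. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2_X=L^2(\Omega,\cF_T,P)$. All processes are measurable, and modifications are identified.

Let $L_{[s,t]}$ be the closed span of $X_v-X_s$, $v\in[s,t]$. Then $H_X=L_{[0,T]}$ is the first chaos. The orthogonal projection onto $L_{[0,t]}$ is denoted by $\Pi_t$. For $h\in H_X$ and $\eta\in L^2_X$ put
$$
\uh(t)=\la h,X_t\ra,\qquad e^{\diamond h}=e^{h-\|h\|^2/2},\qquad (S\eta)(h)=\E[\eta e^{\diamond h}].
$$
A finite sum $g=\sum_j\alpha_jX_{t_j}$ is called \emph{simple}. With such a sum we associate $g_t=\sum_j\alpha_jX_{t_j\wedge t}$ and $\mathfrak g=\sum_j\alpha_j\1_{(0,t_j]}$. The central objects of this paper are the spaces
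$$
N_t=\{h\in H_X:\ h\perp L_{[t,T]}\}=\{h\in H_X:\ \uh\text{ is constant on }[t,T]\}
$$
and the completed $\sigma$-fields $\cG_t$ which they generate. Both increase with $t$, and $\cG_T=\cF_T$.

\begin{defn}
A time $r$ is \emph{critical} if $N_r\not\subset L_{[0,r]}$. We say that $X$ satisfies the separation condition \textbf{(S)} if $L_{[0,t]}\cap L_{[t,T]}=\{0\}$ for every $t\in[0,T]$.
\end{defn}

\begin{lma}\label{lma:mg}
If (S) holds and $t$ is not critical, then $N_t=L_{[0,t]}$. Moreover, $X$ is a martingale if and only if it satisfies (S) and has no critical time.
\end{lma}
\begin{proof}
If $N_t\subset L_{[0,t]}$, the orthogonal complement of $N_t$ in $L_{[0,t]}$ is $L_{[0,t]}\cap L_{[t,T]}$. This proves the first claim. The second follows, because $X$ is a martingale exactly when $N_t=L_{[0,t]}$ for all $t$.
\end{proof}

We now recall the integrals of \cite[Section 2]{BV}. Let $\cH$ be a Hilbert space in which the indicators $\1_{(0,t]}$ are total. Let $\cA_\cH$ be the space of all $h\in H_X$ for which $\1_{(0,t]}\mapsto\uh(t)$ extends to a continuous linear functional $\int_0^T\cdot\,\ud^\cH\uh$ on $\cH$. We call $\cH$ \emph{admissible} if $\cA_\cH$ is dense in $H_X$ and, for every $t$, there is a bounded operator $\I^\cH_t$ on $\cH$ with $\I_t^\cH\1_{(0,s]}=\1_{(0,s\wedge t]}$. (In the terminology of \cite{BV}, $\cH$ is appropriate and satisfies (I$_\cH$).) Put $\int_s^t\cdot\,\ud^\cH\uh=\int_0^T(\I^\cH_t-\I^\cH_s)(\cdot)\,\ud^\cH\uh$. For $Z\in L^2_X\otimes\cH$, the integral $\int_s^tZ\,\ud^\diamond X$ is the element of $L^2_X$, if there is one, which satisfies
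\begin{equation}\label{integral}
\Big(S\int_s^tZ\,\ud^\diamond X\Big)(h)=\int_s^t(SZ)(h)\,\ud^\cH\uh,\qquad h\in\cA_\cH .
\end{equation}
This covers the classical Skorokhod integral, the extended divergence, and the Wick-It\^o integral. If $\cH=L^2(\ud\mu)$ for a finite measure $\mu$, then $h\in\cA_\cH$ means that $\uh=\int_0^\cdot\dot h\,\ud\mu$ with $\dot h\in L^2(\ud\mu)$, and the right-hand side of \eqref{integral} is a Stieltjes integral.

\begin{defn}
An admissible space $\cH$ is \emph{local} if $\cA_\cH\cap N_t$ is dense in $N_t$ for every $t$.
\end{defn}

The standing hypothesis of \cite{BV} is that $X$ has an \emph{indefinite Wiener integral}. This means that for every $t$ there is a bounded operator $\I_t$ on $H_X$ with $\I_tX_s=X_{s\wedge t}$. It holds for all fractional Brownian motions \cite[Theorem 5.2]{BV}.

\begin{lma}\label{lma:indef}
If $X$ has an indefinite Wiener integral, then (S) holds and every admissible space is local.
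\end{lma}
\begin{proof}
The operator $\I_t$ is the identity on $L_{[0,t]}$ and vanishes on $L_{[t,T]}$, which gives (S). The Cameron-Martin function of $\I_t^*h$ is $\uh(\cdot\wedge t)$. Hence $\I_t^*$ is a bounded projection onto $N_t$. It maps the dense space $\cA_\cH$ into itself, because $\int_0^t\cdot\,\ud^\cH\uh$ is continuous for $h\in\cA_\cH$.
\end{proof}

From now on we fix $c\in H_X$, put $\ud Q=e^{\diamond(-c)}\ud P$, and write $\|\cdot\|_1$ for the norm of $L^1(Q)$. Note that $L^2_X$ embeds continuously into $L^1(Q)$. Under $Q$ the elements of $H_X$ remain jointly Gaussian with the same covariances. The next proposition is a variant of \cite[Proposition 4.9]{BV}.

\begin{pro}\label{pro:local}
Let $\cH$ be local and $c\in\cA_\cH$. If $\eta=\int_t^TZ\,\ud^\diamond X+\int_t^TZ\,\ud^\cH\uc$ exists, then $\E^Q[\eta|\cG_t]=0$.
\end{pro}
\begin{proof}
Let $h\in\cA_\cH\cap N_t$. The functional $\int_t^T\cdot\,\ud^\cH\uh$ vanishes on indicators, and hence on $\cH$. By \eqref{integral},
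$$
(S\eta)(h-c)=\int_t^T(SZ)(h-c)\,\ud^\cH\uh=0 .
$$
By density, $(S\eta)(h-c)=0$ for all $h\in N_t$. Since $e^{\diamond(h-c)}$ is a constant multiple of $e^he^{\diamond(-c)}$, we get $\E^Q[\eta e^h]=0$ for all $h\in N_t$. Uniqueness of Laplace transforms gives the claim.
\end{proof}

We shall also need a familiar instance of the It\^o formula.

\begin{lma}\label{lma:ito}
Let $\cH=L^2(\ud\mu)$ be admissible with $\mu$ atomless, and let $\sup_t\|X_t\|<\infty$. For simple $g$, the process $e^{\diamond ig_t}:=e^{ig_t+\|g_t\|^2/2}$ satisfies
$$
e^{\diamond ig_t}-e^{\diamond ig_s}=\int_s^ti\,\mathfrak g(v)\,e^{\diamond ig_v}\,\ud^\diamond X_v .
$$
\end{lma}
\begin{proof}
For $h\in\cA_\cH$, the function $\uh$ is continuous and of bounded variation, and $(Se^{\diamond ig_t})(h)=\exp(i\int_0^t\mathfrak g\,\ud\uh)$. So \eqref{integral} is the chain rule.
\end{proof}

\section{BSDEs and discussion of main results}

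Let $\gamma$ be continuous and of bounded variation, and let $\xi\in L^2_X$. It is convenient to define solutions of
\begin{equation}\label{bsde}
\ud Y_t=F_t\,\ud\gamma(t)+Z\,\ud\uc(t)+Z\,\ud^\diamond X_t,\qquad Y_T=\xi,
\end{equation}
for a general drift $F$, and to specify $F$ afterwards.

\begin{defn}
Let $Y$ and $F$ be adapted processes.
\begin{enumerate}
\item $(Y,Z,\cH)$ is a \emph{mild solution} with drift $F$ if $\cH$ is admissible, $c\in\cA_\cH$, $Z\in L^2_X\otimes\cH$, $\int_0^T|F|\,\ud|\gamma|\in L^2_X$, and, for every $t$,
$$
Y_t=\xi-\int_t^TF_s\,\ud\gamma(s)-\int_t^TZ\,\ud^\cH\uc-\int_t^TZ\,\ud^\diamond X\quad\text{in }L^2_X .
$$
\item $Y$ is a \emph{weak solution} with drift $F$ if $\int_0^T\|F_s\|_1\ud|\gamma|(s)<\infty$ and, for every $t$, $Y_t\in L^1(Q)$ and
\begin{equation}\label{weak}
\E^Q\Big[Y_t-\xi+\int_t^TF_s\,\ud\gamma(s)\,\Big|\,\cG_t\Big]=0 .
\end{equation}
It is called \emph{bounded} if $\sup_t\|Y_t\|_1<\infty$.
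\end{enumerate}
\end{defn}

Part (i) is \cite[Definition 3.1]{BV} with a general drift. By Proposition \ref{pro:local}, \emph{the $Y$-part of a mild solution with local $\cH$ is a weak solution}. By Lemma \ref{lma:indef}, this applies to all mild solutions in the setting of \cite{BV}. Non-existence of weak solutions is therefore the stronger statement.

We consider two classes of generators. In both, $f$ is jointly measurable and is adapted for fixed $y,z$.
\begin{description}
\item[(A1)] $F_t=f(t,Y_t)$, where $|f(t,y)-f(t,y')|\le\ell(t)|y-y'|$ for a deterministic $\ell$, and $\int_0^T(\ell(t)+\|f(t,0)\|_1)\,\ud|\gamma|(t)<\infty$.
\item[(A2)] The variance $V(t)=\|X_t\|^2$ is continuous and strictly increasing, $L^2(\ud V)$ is admissible, $\gamma=V$ and $c=0$. Moreover $F_t=f(t,Y_t,Z_t)$, where $f$ is Lipschitz in $(y,z)$ with a constant $\ell$, and $\int_0^T\|f(t,0,0)\|^2\ud V(t)<\infty$.
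\end{description}
Class (A1) contains all equations of \cite{BV}. Class (A2) is the Wick-It\^o framework of \cite{B14} without its Markovian structure, and covers fractional Brownian motion \cite[Example 2.4]{BV}. Under (A2), a \emph{strong solution} is a pair of adapted processes such that $(Y,Z,L^2(\ud V))$ is a mild solution and
$$
\|(Y,Z)\|_*:=\sup_t\|Y_t\|+\Big(\int_0^T\|Z_t\|^2\ud V(t)\Big)^{1/2}<\infty .
$$

\begin{defn}
An \emph{$L^\infty$-ball} is a set $\{\xi_0+\zeta:\zeta\in L^2_X,\ |\zeta|\le\epsilon\}$ with $\xi_0\in L^2_X$ and $\epsilon>0$. A subset of $L^2_X$ is \emph{thin} if it is covered by countably many closed subsets of $L^2_X$, none of which contains an $L^\infty$-ball.
\end{defn}

\begin{rem}\label{rem:thin}\rm
A thin set has meagre trace on $L^p(\cF_T)$ for every $p\in[2,\infty]$. If $X$ has continuous paths, the same is true for the space of terminal values $\phi(X)$, $\phi\in C_b(C[0,T])$, with the supremum norm of $\phi$. Indeed, the $L^2_X$-closure of a ball in any of these Banach spaces contains an $L^\infty$-ball. By Baire's theorem, a generic element of each of these spaces lies outside the thin set.
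\end{rem}

Our first main result extends the non-existence theorem to nonlinear equations.

\begin{thm}\label{thm:main}
Suppose $X$ satisfies (S) and is not a martingale.
\begin{enumerate}
\item Under (A1), the set of terminal conditions with a bounded weak solution is thin.
\item Under (A2), if $L^2(\ud V)$ is local, the set of terminal conditions with a strong solution is thin.
\end{enumerate}
In particular, both statements hold for every non-martingale with an indefinite Wiener integral.
\end{thm}

The next two theorems do not assume (S), nor locality.

\begin{thm}\label{thm:wellposed}
\begin{enumerate}
\item Under (A1), every $\xi\in L^2_X$ has exactly one bounded weak solution if and only if $X$ is a martingale.
\item Under (A2), every $\xi\in L^2_X$ has a unique strong solution depending continuously on $\xi$ if and only if $X$ is a martingale. If $X$ is not a martingale, then for every strong solution $(Y,Z)$ there are strong solutions $(Y^n,Z^n)$ with
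$$
\|Y^n_T-Y_T\|\to0\qquad\text{and}\qquad\|(Y^n-Y,Z^n-Z)\|_*\ge\tfrac12 .
$$
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:linear}
Let $X$ be arbitrary, and let $f(t,y)=a(t)y+G_t$ satisfy (A1) with deterministic $a$.
\begin{enumerate}
\item If $X$ has no critical time, every $\xi\in L^2_X$ has a weak solution.
\item If $X$ has a critical time, the set of terminal conditions with a weak solution, bounded or not, is thin. Moreover, there is a simple $h$, depending only on $X$, with the following property. For every nonzero $\phi\in C_c^\infty(\R)$, at most one of the terminal conditions $\alpha\phi(h)$, $\alpha\in\R$, has a weak solution.
\end{enumerate}
\end{thm}

By Lemmas \ref{lma:mg} and \ref{lma:indef}, part (ii) contains \cite[Theorem 3.4]{BV}, and the counterexample can now be taken to be a bounded smooth function of finitely many values of $X$. Part (i) concerns weak solutions only. We do not characterize the processes without critical times for which mild solutions always exist.

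For fractional Brownian motion no structure of the generator is needed.

\begin{thm}\label{thm:fbm}
Let $X$ be a fractional Brownian motion with $H\neq\frac12$, and let $\gamma(t)=t$ and $r\in(0,T)$. There is a $k\in H_X$ with $\E[kX_t]=t\wedge r$ for all $t$. Let $\cS_p$ be the set of terminal conditions which have a weak solution with some adapted drift satisfying $\int_r^T\|F_s\|_1^p\,\ud s<\infty$. Then $\bigcup_{p>1}\cS_p$ is thin, and
$$
\1_{\{k>0\}}\notin\cS_2,\qquad\sum_{j\ge1}j^{-2}\cos(2^jk)\notin\bigcup_{p>1}\cS_p .
$$
\end{thm}

For instance, whatever $f$ is, the equation \eqref{intro} with $\xi=\1_{\{k>0\}}$ has no mild solution with adapted $Z$ and $\E\int_0^Tf(s,Y_s,Z_s)^2\ud s<\infty$.

The linear theorem needs no bound on $Y$ which is uniform in time, so one may hope to remove this bound from Theorem \ref{thm:main}. Our last result shows that this is impossible. It also shows that $p>1$ is sharp in Theorem \ref{thm:fbm}.

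\begin{thm}\label{thm:wild}
Let $X$ be a fractional Brownian motion with $H\neq\frac12$, and let $\gamma(t)=t$ and $c=0$. Let $f(t,y)=\sigma(t)|y|$, where $\sigma=(-1)^j$ on $[T-2^{-j}T,T-2^{-j-1}T)$, $j\geq0$, and $\sigma(T)=0$. Then for every $\xi\in L^2_X$ and every $y_0\in\R$ there is a mild solution $(Y,Z,\cH)$ with $Y_0=y_0$, with $Z$ an adapted process, and with $\int_0^T\|Y_t\|\,\ud t<\infty$.
\end{thm}

We close this section by examining the hypotheses on $X$ and $\cH$.

\begin{exa}\label{exa}\rm
(i) \emph{Condition (S) is weaker than the hypothesis of \cite{BV}.} Let $T=2$, let $W,W'$ be independent Brownian motions, and put
$$
X_t=W_{t\wedge1}+\int_0^{(t-1)^+}\big(s\,\ud W_s+\sqrt{1-s^2}\,\ud W'_s\big).
$$
To $\int_0^1\phi\,\ud W+\int_0^1\psi\,\ud W'$ assign the function on $(0,2)$ given by $\mathfrak g(1+s)=\psi(s)/\sqrt{1-s^2}$ and $\mathfrak g(s)=\phi(s)-s\,\mathfrak g(1+s)$, $0<s<1$. This linear map is injective, is continuous for convergence in measure, and sends $X_t$ to $\1_{(0,t]}$. Hence (S) holds. But $g=(X_1-X_{1-\epsilon})-(X_2-X_{2-\epsilon})$ has $\|g\|^2=\epsilon^2$ and $\|g_1\|^2=\epsilon$, so there is no indefinite Wiener integral.

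(ii) \emph{The hypothesis of \cite{BV} cannot simply be deleted.} Let $X_t=t\vartheta$ with $\vartheta$ standard normal, and let $f=0$, $c=0$, $\cH=L^2(\ud t)$. Expand $\xi=\sum_n\alpha_n\mathrm{He}_n(\vartheta)$ in Hermite polynomials. Since $(S\,\mathrm{He}_n(\vartheta))(x\vartheta)=x^n$, the processes
$$
Y_t=\E\xi+\frac tT(\xi-\E\xi),\qquad Z_t=\frac1T\sum_{n\ge1}\alpha_n\mathrm{He}_{n-1}(\vartheta)
$$
form a mild solution. So every $\xi$ is solvable, although $X$ is not a martingale.

(iii) \emph{In Theorem \ref{thm:main}, a critical time cannot replace (S).} Let $T=2$. On $[0,1]$ let $X$ be a fractional Brownian motion with $H\ne\frac12$, and on $[1,2]$ let $X_t=X_1+(t-1)\vartheta$ with $\vartheta$ an independent standard normal variable. By Lemma \ref{lma:k} below, all $r\in(0,1)$ are critical. Take $\gamma(t)=t$, $c=0$ and $f(t,y)=(\1_{(1,3/2]}-\1_{(3/2,2]})(t)|y|$. Given $\xi$, put $\eta=\E[\xi|\cF_1]$, and let $m$ interpolate linearly between $m_1=0$, $m_{3/2}=3|\eta|$ and $m_2=\eta$. Define $Y=0$ on $[0,1]$, $Y_t=m_t+|\dot m_t|\,\mathrm{sign}(\vartheta)$ on $(1,2)$, and $Y_2=\xi$, where $\dot m$ is the left derivative. As $|\dot m|\ge|m|$, we have $\E[f(t,Y_t)|\cF_1]=\dot m_t$ on $(1,2)$. Since $\cG_t\subset\cF_1$ for $t<2$, $Y$ is a bounded weak solution.

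(iv) \emph{Locality is needed to pass from weak to mild solutions.} There are a process with a critical time and a non-local admissible space for which every $\xi$ has a mild solution with $f=0$, $c=0$. See Appendix \ref{sec:A}.
\end{exa}

\section{On Fourier estimates for weak solutions}

The following inequality underlies all our non-existence results.

\begin{pro}\label{pro:key}
Let $Y$ be a weak solution with drift $F$. Let $r\le u$, $k\in N_r$, $\lambda\in\R$, and put $d(s)=\|k-\Pi_sk\|$. Then
\begin{equation}\label{identity}
\E^Q[Y_ue^{i\lambda k}]=\E^Q[Y_re^{i\lambda k}]+\int_r^u\E^Q[F_se^{i\lambda k}]\,\ud\gamma(s)
\end{equation}
and
\begin{equation}\label{key}
\big|\E^Q[Y_ue^{i\lambda k}]\big|\le\|Y_r\|_1e^{-\lambda^2d(r)^2/2}+\int_r^u\|F_s\|_1e^{-\lambda^2d(s)^2/2}\,\ud|\gamma|(s).
\end{equation}
\end{pro}
\begin{proof}
The variable $e^{i\lambda k}$ is bounded and measurable with respect to $\cG_r\subset\cG_u$. Multiply \eqref{weak} by it at $t=r$ and at $t=u$, take expectations, and subtract. This gives \eqref{identity}. Under $Q$, the variable $k-\Pi_sk$ is Gaussian with variance $d(s)^2$ and is independent of $\cF_s$. Therefore
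\begin{equation}\label{damping}
|\E^Q[\eta e^{i\lambda k}]|\le\|\eta\|_1e^{-\lambda^2d(s)^2/2}\qquad\text{for }\eta\in L^1(\cF_s,Q).
\end{equation}
As $Y$ and $F$ are adapted, \eqref{key} follows.
\end{proof}

No such decay holds uniformly on an $L^\infty$-ball, because for $k\neq0$
\begin{equation}\label{half}
\E^Q[\cos(\lambda k)e^{i\lambda k}]=\tfrac12+\tfrac12\E^Q[e^{2i\lambda k}]\to\tfrac12\qquad(\lambda\to\infty).
\end{equation}

\begin{lma}\label{lma:thin}
Let $0\ne k\in H_X$ and $\xi_1\in L^2_X$, and let $\omega(\lambda)\to0$ as $\lambda\to\infty$. Then the set of $\xi\in L^2_X$ with $|\E^Q[(\xi-\xi_1)e^{i\lambda k}]|=O(\omega(\lambda))$ is thin.
\end{lma}
\begin{proof}
The set is the union over $n$ of the closed sets on which the left-hand side is at most $n\omega(\lambda)$ for all $\lambda\ge n$. If one of these contains $\xi_0$ and all $\xi_0+\epsilon\cos(\lambda k)$, then subtracting contradicts \eqref{half}.
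\end{proof}

Next we record two classical facts, in the form needed on time intervals where $X$ behaves like a martingale. We put $\Lambda=\int_0^T\ell\,\ud|\gamma|$.

\begin{lma}\label{lma:A1}
Assume (A1). For $u\in[0,T]$ and $\xi\in L^2_X$ there is a unique adapted process $Y$ on $[u,T]$ with $\sup_t\|Y_t\|_1<\infty$ and
\begin{equation}\label{classical}
Y_t=\E^Q\Big[\xi-\int_t^Tf(s,Y_s)\,\ud\gamma(s)\,\Big|\,\cF_t\Big],\qquad t\in[u,T].
\end{equation}
The solutions for $\xi$ and $\xi'$ satisfy $\|Y_t-Y'_t\|_1\le e^\Lambda\|\xi-\xi'\|_1$.
\end{lma}
\begin{proof}
Consider the Banach space of adapted functions $[u,T]\to L^1(Q)$ which have one-sided limits everywhere. They are uniform limits of step functions, so they have measurable versions. By martingale convergence, the right-hand side of \eqref{classical} maps this space into itself. It is a $\frac12$-contraction for the norm $\sup_t\exp(-2\int_t^T\ell\,\ud|\gamma|)\|Y_t\|_1$. The estimate, and with it uniqueness, follows from Gronwall's lemma.
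\end{proof}

\begin{lma}\label{lma:A2}
Assume (A2), and let $L_{[0,t]}\perp L_{[t,v]}$ for all $t\in[u,v]$. Then for every $\eta\in L^2(\cF_v)$ the equation on $[u,v]$ with $Y_v=\eta$ has a unique strong solution. This solution is Lipschitz continuous in $\eta$ for the norm $\|\cdot\|_*$.
\end{lma}
\begin{proof}
On $[u,v]$, the process $X-X_u$ is a Brownian motion run with the clock $V-V(u)$, and it is independent of $\cF_u$. So $(\cF_t)$ has the martingale representation property on $[u,v]$. With It\^o integrals in place of \eqref{integral}, the assertion is thus the theorem of Pardoux and Peng \cite{PP} together with its standard stability estimate.

It remains to identify the two integrals for adapted square integrable $Z$. For $h\in\cA_{L^2(\ud V)}$ and $s\in[u,v]$ we have $\Pi_sh=\Pi_uh+\int_u^s\dot h\,\ud X$. Hence $\mathcal E_s=\E[e^{\diamond h}|\cF_s]=e^{\diamond\Pi_sh}$ satisfies $\ud\mathcal E=\mathcal E\dot h\,\ud X$. The It\^o isometry gives
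$$
\E\Big[e^{\diamond h}\int_t^vZ\,\ud X\Big]=\int_t^v\E[\mathcal E_sZ_s]\dot h(s)\,\ud V(s)=\int_t^v(SZ_s)(h)\,\ud\uh(s),
$$
which is \eqref{integral}.
\end{proof}

We can now prove the main results for general $X$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat both parts together. By Lemma \ref{lma:mg} there are critical times. Let $\tau$ be their supremum. Call $u$ \emph{late} if $[u,T]$ contains no critical time. The time $T$ is late, and so is every $u>\tau$.

\emph{Step 1: the equation after a late time.} Let $u$ be late. By Lemma \ref{lma:mg}, $N_t=L_{[0,t]}$ and $\cG_t=\cF_t$ for $t\in[u,T]$. Hence the equation on $[u,T]$ is the one of Lemma \ref{lma:A1} in case (i), and of Lemma \ref{lma:A2} in case (ii). It is uniquely solvable for every $\xi\in L^2_X$, and the value $\Phi_u(\xi)$ of its solution at time $u$ defines a continuous map $\Phi_u:L^2_X\to L^1(Q)$.

We claim that for each $\xi\in L^2_X$ and each bounded $\cF_u$-measurable $\zeta$ there is a $\xi'\in L^2_X$ with
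\begin{equation}\label{shift}
|\xi'-\xi|\le e^\Lambda|\zeta|\qquad\text{and}\qquad\Phi_u(\xi')=\Phi_u(\xi)+\zeta .
\end{equation}
Let $Y$, respectively $(Y,Z)$, be the solution on $[u,T]$ for $\xi$. Solve pathwise
$$
D_t=\zeta+\int_u^t\big(f(s,Y_s+D_s,Z_s)-f(s,Y_s,Z_s)\big)\,\ud\gamma(s),
$$
omitting $Z$ in case (i). Then $D$ is adapted and $|D_t|\le e^\Lambda|\zeta|$. The process $Y+D$, with the same $Z$, is the solution for $\xi'=\xi+D_T$. This proves \eqref{shift}.

\emph{Step 2: choice of a short interval.} Let $\mathcal T_n$ be the set of terminal conditions having a solution on $[0,T]$ with $\sup_t\|Y_t\|_1\le n$ in case (i), and with $\|(Y,Z)\|_*\le n$ in case (ii). We must show that the closure of $\mathcal T_n$ contains no $L^\infty$-ball. Suppose it contains one, with center $\xi_0$ and radius $\epsilon$, and put $\epsilon'=e^{-\Lambda}\epsilon$.

For all these solutions, $\int_r^u\|F_s\|_1\ud|\gamma|(s)$ is bounded in the two cases by
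$$
\int_r^u(\|f(s,0)\|_1+n\ell(s))\,\ud|\gamma|(s)\quad\text{and}\quad\int_r^u(\|f(s,0,0)\|_1+n\ell)\,\ud V(s)+n\ell\sqrt{V(u)-V(r)},
$$
respectively. Since $\gamma$ is continuous, we can choose a critical $r\le\tau$ and a late $u\ge\tau$ so close to $\tau$ that the bound is at most $\epsilon'/8$.

\emph{Step 3: the contradiction.} Choose $k\in N_r\setminus L_{[0,r]}$, so that $d(r)>0$. Our solutions are weak solutions; in case (ii) this is where locality is used. By \eqref{key},
\begin{equation}\label{closure}
\big|\E^Q[\Phi_u(\xi)e^{i\lambda k}]\big|\le ne^{-\lambda^2d(r)^2/2}+\epsilon'/8
\end{equation}
for all $\xi\in\mathcal T_n$ and all $\lambda$. By continuity of $\Phi_u$, this extends to the closure of $\mathcal T_n$.

Now $k\in N_r\subset N_u=L_{[0,u]}$, so $\zeta=\epsilon'\cos(\lambda k)$ is $\cF_u$-measurable. Apply \eqref{shift} to $\xi_0$ and $\zeta$. The resulting $\xi'$ lies in the ball, so \eqref{closure} holds for both $\xi_0$ and $\xi'$. Subtracting gives
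$$
\epsilon'\big|\E^Q[\cos(\lambda k)e^{i\lambda k}]\big|\le2ne^{-\lambda^2d(r)^2/2}+\epsilon'/4 .
$$
As $\lambda\to\infty$, \eqref{half} yields $\epsilon'/2\le\epsilon'/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wellposed}]
If $X$ is a martingale, then $\cG_t=\cF_t$ for all $t$, and Lemmas \ref{lma:A1} and \ref{lma:A2} give well-posedness. From now on suppose that $X$ is not a martingale.

(i) If (S) holds, existence fails by Theorem \ref{thm:main} and Remark \ref{rem:thin}. Otherwise there is a nonzero $g\in L_{[0,r]}\cap L_{[r,T]}$ for some $r$. It is $\cF_r$-measurable, and it is independent of $\cG_r$ under $Q$. If $Y$ is a bounded weak solution, then so is $Y_t+\1_{\{r\}}(t)(g-\E^Qg)$, with the same terminal value. Hence uniqueness fails.

(ii) It suffices to prove the last assertion. The functions $\uh$, $h\in\cA_{L^2(\ud V)}$, are continuous and $\|X_t\|$ is bounded, so $t\mapsto X_t$ is weakly continuous. As $V$ is continuous, it is continuous in $L^2_X$. Thus there is a largest $v$ such that $X$ is a martingale on $[0,v]$, and $v<T$.

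Fix $u\in(v,T]$. There are $t_1\le t_2<t_3\le u$ with $\la X_{t_1},X_{t_3}-X_{t_2}\ra\ne0$. Necessarily $t_3>v$. If $t_2<v$, we may replace $t_2$ by $v$, so we assume $t_2\ge v$. Choose $\beta$ such that $g=X_{t_1}-\beta(X_{t_3}-X_{t_2})$ has $\|g\|<\|X_{t_1}\|$. Since $g_{t_2}=X_{t_1}$,
$$
R:=\max_{t\in[v,u]}\|g_t\|>\|g\| .
$$
For $t\in[v,T]$ put
$$
M_t=\kappa e^{\lambda^2(\|g_t\|^2-R^2)/2}\sin(\lambda g_t),\qquad\Theta_t=\kappa\lambda\mathfrak g(t)e^{\lambda^2(\|g_t\|^2-R^2)/2}\cos(\lambda g_t),
$$
where $\kappa>0$ is chosen so that $\|(M,\Theta)\|_*=1$ on $[v,T]$. By Lemma \ref{lma:ito}, $M_t=M_v+\int_v^t\Theta\,\ud^\diamond X$. After time $u$, $M$ is constant and $\Theta=0$. At a time where $\|g_t\|=R$ we have $\|M_t\|^2/\kappa^2\to\frac12$ as $\lambda\to\infty$. Hence $\kappa\le2$ for large $\lambda$, and $\|M_u\|\le2e^{\lambda^2(\|g\|^2-R^2)/2}\to0$.

Let $(Y,Z)$ be a strong solution. On $[v,T]$ define $Z'=Z+\Theta$ and $Y'=Y+M+D$, where $D$ solves pathwise
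$$
D_t=\int_v^t\big(f(s,Y_s+M_s+D_s,Z_s+\Theta_s)-f(s,Y_s,Z_s)\big)\,\ud V(s).
$$
On $[0,v]$ let $(Y',Z')$ be the solution from Lemma \ref{lma:A2} with $Y'_v=Y_v+M_v$. Then $(Y',Z')$ is a strong solution on $[0,T]$. With $\theta=V(u)-V(v)$, Gronwall's lemma gives
$$
\sup_t\|D_t\|\le\ell e^\Lambda\int_v^T(\|M_s\|+\|\Theta_s\|)\,\ud V(s)\le\ell e^\Lambda\big(\theta+\sqrt\theta+V(T)\|M_u\|\big).
$$
Choosing first $u$ close to $v$ and then $\lambda$ large, we make both $\sup_t\|D_t\|$ and $\|Y'_T-Y_T\|=\|M_u+D_T\|$ arbitrarily small. On the other hand, $\|(Y'-Y,Z'-Z)\|_*\ge1-\sup_t\|D_t\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
(i) Here $\cG_t\subset\cF_t$ for all $t$, so the solution of \eqref{classical} on $[0,T]$ satisfies \eqref{weak}.

(ii) Let $r$ be critical, choose $k\in N_r\setminus L_{[0,r]}$ with $\|k\|=1$, and write $d=d(r)\in(0,1]$. Let $Y^1,Y^2$ be weak solutions for $\xi_1,\xi_2$. By \eqref{identity}, the function $y(t)=\E^Q[(Y^2_t-Y^1_t)e^{i\lambda k}]$ solves $\ud y=ay\,\ud\gamma$ on $[r,T]$. So $y(T)=\exp(\int_r^Ta\,\ud\gamma)\,y(r)$, and \eqref{damping} gives
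\begin{equation}\label{gauss}
\big|\E^Q[(\xi_2-\xi_1)e^{i\lambda k}]\big|\le Ce^{-\lambda^2d^2/2},\qquad\lambda\in\R,
\end{equation}
with $C$ independent of $\lambda$. Thinness follows from Lemma \ref{lma:thin}.

Choose a simple $h$ with $\|h\|=1$ so close to $k$ that $\rho=\la h,k\ra$ satisfies $\rho^2>1-d^2$. Suppose that $\xi_2-\xi_1=\alpha\phi(h)$ with $\alpha\ne0$. Let $\varphi$ be the Gaussian density of $h$ under $Q$. Since $k-\rho h$ is independent of $h$ and has variance $1-\rho^2$, \eqref{gauss} becomes
$$
\Big|\alpha\int_\R\phi(x)\varphi(x)e^{i\lambda\rho x}\,\ud x\Big|\le Ce^{-\lambda^2(d^2-1+\rho^2)/2}.
$$
By Fourier inversion, $\phi\varphi$ extends to an entire function. As it has compact support, $\phi=0$.
\end{proof}

\section{On fractional Brownian motion}

In this section $X$ has covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$ with $H\in(0,1)\setminus\{\frac12\}$, and $\gamma(t)=t$. We use the following known facts.
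\begin{description}
\item[(F1)] With $w(t,s)=s^{1/2-H}(t-s)^{1/2-H}$, the Wiener integrals $m_t=\int_0^tw(t,s)\,\ud X_s$ form an $(\cF_t)$-martingale. There are constants $c_H,C_H>0$ with $\|m_t\|^2=C_Ht^{2-2H}$ and $\la m_T,X_t\ra=c_Ht$. See \cite[Section 3]{NVV}.
\item[(F2)] The space of deterministic integrands of $X$ is continuously embedded in $L^2(\ud t)$ if $H<\frac12$, and $L^2(\ud t)$ is continuously embedded in it if $H>\frac12$. Moreover, $X_t=\int_0^tK_H(t,s)\,\ud W_s$ for a deterministic kernel $K_H$ and a Brownian motion $W$. See \cite[Section 5.1]{Nu}.
\end{description}

\begin{lma}\label{lma:k}
For $r\in(0,T)$ there are $k\in N_r$ and $\kappa>0$ such that $\uk(t)=t\wedge r$ and $\|k-\Pi_sk\|^2\ge\kappa(T-s)$ for all $s\in[r,T]$.
\end{lma}
\begin{proof}
Take $k=\I_r^*m_T/c_H$. Then $\uk(t)=t\wedge r$, so $k\in N_r$. We have $\la k,\int\mathfrak g\,\ud X\ra=\int_0^r\mathfrak g(s)\,\ud s$ for step functions $\mathfrak g$. By (F2), this extends to $\mathfrak g=w(t,\cdot)\1_{(0,t)}$. Hence, for $t\in[r,T]$,
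$$
\psi(t):=\la k,m_t\ra=\int_0^rs^{1/2-H}(t-s)^{1/2-H}\,\ud s .
$$
The function $\psi$ is continuous on $[r,T]$. On $(r,T]$ its derivative has constant sign, and
$$
|\psi'(t)|\ge|\tfrac12-H|\,T^{-1/2-H}\int_0^rs^{1/2-H}\,\ud s=:\kappa_1>0 .
$$
By (F1), $m_T-m_s\perp L_{[0,s]}$, and $\|m_T-m_s\|^2\le\kappa_2(T-s)$ for $s\ge r$ and some $\kappa_2$. Thus
$$
\kappa_1(T-s)\le|\la k-\Pi_sk,m_T-m_s\ra|\le\|k-\Pi_sk\|\sqrt{\kappa_2(T-s)} .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fbm}]
Let $\xi\in\cS_p$ and $\frac1p+\frac1q=1$. Apply \eqref{key} with $u=T$ and the $k$ of Lemma \ref{lma:k}. Split the integral at $T-\epsilon>r$ and use H\"older's inequality on $[T-\epsilon,T]$. This gives
$$
|\E^Q[\xi e^{i\lambda k}]|\le Ce^{-\kappa\lambda^2\epsilon/2}+\Big(\frac2{q\kappa\lambda^2}\Big)^{1/q}\Big(\int_{T-\epsilon}^T\|F_s\|_1^p\,\ud s\Big)^{1/p}.
$$
As $\epsilon$ is arbitrary,
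\begin{equation}\label{decay}
\E^Q[\xi e^{i\lambda k}]=o(\lambda^{-2/q})\qquad(\lambda\to\infty).
\end{equation}
Lemma \ref{lma:thin} with $\omega(\lambda)=1/\log\lambda$ shows that $\bigcup_{p>1}\cS_p$ is thin.

Let $\varphi$ be the Gaussian density of $k$ under $Q$. Integration by parts gives $\E^Q[\1_{\{k>0\}}e^{i\lambda k}]=i\varphi(0)/\lambda+O(\lambda^{-2})$, which violates \eqref{decay} for $p=2$. Finally let $\xi=\sum_jj^{-2}\cos(2^jk)$ and $\lambda=2^n$. In the expansion of $\xi e^{i\lambda k}$ into exponentials, the constant term is $\frac12n^{-2}$, and all other frequencies have modulus at least $2^{n-1}$. Hence
$$
\E^Q[\xi e^{i\lambda k}]=\tfrac12n^{-2}+O\big(e^{-4^{n-1}\|k\|^2/2}\big),
$$
which violates \eqref{decay} for every $p>1$.
\end{proof}

We turn to Theorem \ref{thm:wild}. The building block is a stochastic integral which becomes large for a short time and then returns almost to zero. The generator $\pm|y|$ converts such an excursion into a drift of prescribed size.

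\begin{lma}\label{lma:bubble}
Let $u\in(0,T)$, and let $\zeta=\sum_{j=1}^n\alpha_je^{ig^j}$ be real-valued, where the $g^j$ are linear combinations of $X_s$, $s\le u$. For small $\delta>0$ there are a bounded adapted process $B$, a bounded adapted process $\Theta$ vanishing outside $(u,u+2\delta]$, and a random variable $U$ with values in $[0,1]$, with the following properties. We have $B_t=\int_0^t\Theta\,\ud^\diamond X$ for every admissible $L^2(\ud\mu)$ with atomless $\mu$, and, as $\delta\to0$,
\begin{enumerate}
\item $\|B_T\|_\infty\to0$ and $\big\|\int_0^T|B_t|\,\ud t-|\zeta|U\big\|_\infty\to0$;
\item $\limsup\int_0^T\|B_t\|\,\ud t\le\|\zeta\|$;
\item $\limsup\|\zeta(1-U)\|^2\le\frac12\|\zeta\|^2$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\rho=2^{2H-1}-1\ne0$ be the correlation of adjacent increments of equal length. Put $\lambda=\log(1/\delta)$ and
$$
h=\delta^{-H}\big((X_{u+\delta}-X_u)-\rho(X_{u+2\delta}-X_{u+\delta})\big),\qquad J=\int_u^{u+2\delta}e^{\lambda^2\|h_t\|^2/2}\,\ud t .
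$$
Then $\|h\|^2=1-\rho^2$, whereas $\|h_t\|^2=((t-u)/\delta)^{2H}$ on $[u,u+\delta]$. So $\|h_t\|^2\ge1-\rho^2/2$ on an interval whose length is a fixed multiple of $\delta$. Consequently
\begin{equation}\label{J}
\delta/J\to0,\qquad J^{-1}e^{\lambda^2\|h\|^2/2}\le C\delta^{-1}e^{-\lambda^2\rho^2/4}\to0 .
\end{equation}
The functions $t\mapsto\la g^j,X_t\ra$ are H\"older continuous of order $\min(2H,1)$. Hence
\begin{equation}\label{orth}
\lambda\sup_t|\la g^j,h_t\ra|\le C\lambda\delta^{\min(H,1-H)}\to0 .
\end{equation}
Set $B_t=0$ for $t<u$, and for $t\ge u$ set
\begin{align*}
B_t&=J^{-1}\,\mathrm{Im}\sum_j\alpha_je^{-\|g^j\|^2/2}e^{\diamond i(g^j+\lambda h_t)}\\
&=J^{-1}e^{\lambda^2\|h_t\|^2/2}\,\mathrm{Im}\Big(e^{i\lambda h_t}\sum_j\alpha_je^{ig^j}e^{\lambda\la g^j,h_t\ra}\Big).
\end{align*}
Since $\zeta$ is real, $B_u=0$, and Lemma \ref{lma:ito} provides $\Theta$. By \eqref{orth},
$$
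B_t=J^{-1}e^{\lambda^2\|h_t\|^2/2}\big(\zeta\sin(\lambda h_t)+o(1)\big)
$$
uniformly on $[u,T]\times\Omega$. Let $\nu$ be the probability measure on $[u,u+2\delta]$ with density $J^{-1}e^{\lambda^2\|h_t\|^2/2}$, and put $U=\int|\sin(\lambda h_t)|\,\nu(\ud t)$. As $B$ is constant after $u+2\delta$, (i) and (ii) follow from \eqref{J}.

For (iii), observe that
$$
(1-U)^2\le1-U\le\frac12+\frac12\int\cos(2\lambda h_t)\,\nu(\ud t).
$$
By \eqref{orth},
$$
|\E[\zeta^2\cos(2\lambda h_t)]|\le\sum_{j,l}|\alpha_j\alpha_l|e^{-\|g^j+g^l+2\lambda h_t\|^2/2}\le Ce^{-2\lambda^2\|h_t\|^2}.
$$
The $\nu$-integral of the right-hand side is at most $2C\delta/J$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
For an adapted process $M$ with $\int_0^T\|M_t\|\ud t<\infty$, let $D[M]$ be the pathwise solution of
$$
D_t=y_0+\int_0^t\sigma(s)|M_s+D_s|\,\ud s,
$$
and put $Y[M]=M+D[M]$. By Gronwall's lemma,
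\begin{equation}\label{gron}
\sup_t|D_t[M]-D_t[M']|\le e^T\int_0^T|M_t-M'_t|\,\ud t .
\end{equation}

\emph{Step 1: one correction.} Let $M$ be bounded and adapted, and suppose $\eta=\xi-Y_T[M]\ne0$. We claim that there is a process $B$ as in Lemma \ref{lma:bubble}, with $u$ arbitrarily close to $T$ and $\|B_T\|_\infty$ arbitrarily small, such that
\begin{equation}\label{step}
\|\xi-Y_T[M+B]\|\le\tfrac9{10}\|\eta\|,\qquad\int_0^T\|B_t\|\,\ud t\le2\|\eta\| .
\end{equation}
Choose $\varsigma\in\{-1,1\}$ such that $\eta_+=\max(\varsigma\eta,0)$ has $\|\eta_+\|^2\ge\frac12\|\eta\|^2$. Let $0<\epsilon<\|\eta\|$. Choose a real trigonometric polynomial $\zeta$ in finitely many $X_s$, $s<T$, with $\|\zeta-\eta_+\|\le\epsilon$. Take $u$ later than these times and interior to an interval on which $\sigma=\varsigma$. Let $B$ and $U$ be given by Lemma \ref{lma:bubble}, with $\delta$ so small that $[u,u+2\delta]$ lies in this interval. The second inequality in \eqref{step} holds for small $\delta$ by part (ii) of the lemma.

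By \eqref{gron} and part (i) of the lemma, for small $\delta$ both $Y[M]$ and $Y[M+B]-B$ are bounded by a constant $C_\zeta$ which does not depend on $u$ or $\delta$. Moreover $Y[M+B]=Y[M]$ on $[0,u]$. Therefore
$$
Y_T[M+B]-Y_T[M]=B_T+\int_u^T\sigma(s)\big(|Y_s[M+B]|-|Y_s[M]|\big)\ud s=\varsigma|\zeta|U+R,
$$
where $\|R\|_\infty\le2C_\zeta(T-u)+o(1)$ as $\delta\to0$. Next, $\|\,|\zeta|-\eta_+\|\le\epsilon$, and
$$
\|\eta-\varsigma\eta_+U\|^2=\|\eta\|^2-\|\eta_+\|^2+\|\eta_+(1-U)\|^2 .
$$
By part (iii) of the lemma, $\|\eta_+(1-U)\|\le\|\eta_+\|/\sqrt2+2\epsilon+o(1)$. Altogether, $\|\xi-Y_T[M+B]\|$ is at most
$$
\Big(\|\eta\|^2-\|\eta_+\|^2+\big(\|\eta_+\|/\sqrt2+2\epsilon\big)^2\Big)^{1/2}+\epsilon+2C_\zeta(T-u)+o(1).
$$
For $\epsilon=0$ the first term is at most $\frac{\sqrt3}2\|\eta\|$, and $\frac{\sqrt3}2<\frac9{10}$. We obtain \eqref{step} by choosing $\epsilon$, then $u$, then $\delta$.

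\emph{Step 2: iteration.} Start with $M^0=0$ and put $M^n=M^{n-1}+B^n$, where $B^n$ comes from Step 1. If the error vanishes at some stage, take all later $B^n$ to be zero. We arrange that $\|B^n_T\|_\infty\le2^{-n}$, and that the intervals $I_n=(u_n,u_n+2\delta_n]$ are disjoint and move to $T$. By \eqref{step}, $Y_T[M^n]\to\xi$ in $L^2_X$ and $\sum_n\int_0^T\|B^n_t\|\ud t<\infty$.

Let $M=\sum_nB^n$. The sum is finite for $t<T$ and converges uniformly at $t=T$. Put $Y=Y[M]$. By \eqref{gron}, $Y_t\in L^2_X$ for all $t$, $\int_0^T\|Y_t\|\ud t<\infty$, and $Y_T=\lim_nY_T[M^n]=\xi$. Hence $Y_0=y_0$ and
\begin{equation}\label{wildeq}
Y_t=\xi-\int_t^T\sigma(s)|Y_s|\,\ud s-(M_T-M_t).
\end{equation}

\emph{Step 3: the space of integrands.} Let $Z=\sum_n\Theta^n$. Choose a weight $\varpi$ which equals a constant $\varpi_n\in(0,1]$ on $I_n$ and equals $1$ elsewhere, with $\varpi_n$ so small that $\int_0^T\|Z_t\|^2\varpi\,\ud V<\infty$. Here $V(t)=t^{2H}$. We claim that $\cH=L^2(\varpi\,\ud V)$ is admissible.

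Only the density of $\cA_\cH$ needs proof. For $t<T$, the weight is bounded away from zero on $[0,t]$, so $\cA_\cH$ contains $\cA_{L^2(\ud V)}\cap N_t$. Since $L^2(\ud V)$ is admissible, this set is dense in $N_t$ by Lemma \ref{lma:indef}. The orthogonal complement of $\bigcup_{t<T}N_t$ in $H_X$ is $\bigcap_{t<T}L_{[t,T]}$. It is trivial, as one sees by applying the Brownian representation in (F2) to the fractional Brownian motion $X_T-X_{T-s}$. This proves the claim.

Finally, $M^n_T-M^n_t=\int_t^T\sum_{j\le n}\Theta^j\,\ud^\diamond X$ for this $\cH$. Letting $n\to\infty$ in \eqref{integral} gives $M_T-M_t=\int_t^TZ\,\ud^\diamond X$. By \eqref{wildeq}, $(Y,Z,\cH)$ is a mild solution.
\end{proof}

\appendix
\section{On Example \ref{exa}\,(iv)}\label{sec:A}

Let $T=2$, let $k,e_1,e_2,\dots$ be independent standard normal variables, and put $b_n=k-e_1-\dots-e_n$. With $s_n=1-2^{-n}$ and $t_n=2-2^{-n}$, $n\ge1$, define
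$$
X_t=\sum_{s_n\le t}2^{-n}b_n+\sum_{t_n\le t}2^{-n}e_n .
$$
The time $1$ is critical. Indeed, $k\in N_1$, while $k+e_1$ is orthogonal to $L_{[0,1]}$ but not to $k$.

Let $\mu$ give mass $8^{-n}$ to each of $s_n$ and $t_n$, and let $\cH=L^2(\ud\mu)$. Then $h\in\cA_\cH$ if and only if
$$
\sum_n2^n\big(\la h,b_n\ra^2+\la h,e_n\ra^2\big)<\infty .
$$
This holds for the total family $k+e_j$, $j\ge1$, so $\cH$ is admissible. Every $h\in\cA_\cH$ satisfies $\la h,b_n\ra\to0$, that is,
\begin{equation}\label{nonlocal}
\la h,k\ra=\sum_j\la h,e_j\ra .
\end{equation}
In particular $\cA_\cH\cap N_1=\{0\}$, so $\cH$ is not local.

Let $\xi\in L^2_X$, and let $\boldsymbol\delta$ be the divergence operator on $H_X$. By \cite[Section 1.4]{Nu}, $\xi-\E\xi=\boldsymbol\delta(v)$ for some $v\in\mathbb D^{1,2}(H_X)$. Let $v_0,v_1,v_2,\dots$ be the coordinates of $v$ in the basis $k,e_1,e_2,\dots$. Put $Z_{s_j}=0$ and $Z_{t_j}=2^j(v_0+v_j)$. Then $Z\in L^2_X\otimes\cH$. For $h\in\cA_\cH$, \eqref{nonlocal} gives
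$$
S(\xi-\E\xi)(h)=\la(Sv)(h),h\ra=\sum_jS(v_0+v_j)(h)\la e_j,h\ra=\int_0^2(SZ)(h)\,\ud^\cH\uh .
$$
Define $Y_2=\xi$ and $Y_t=\E\xi+\sum_{t_j\le t}\boldsymbol\delta((v_0+v_j)e_j)$ for $t<2$. Then $\xi-Y_t=\int_t^2Z\,\ud^\diamond X$ for all $t$. The process $Y$ is adapted, since it is deterministic before $t_1$ and $\cF_{t_1}=\cF_2$. Thus $(Y,Z,\cH)$ is a mild solution.

\end{document}
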